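\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,booktabs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\filt}{\mathscr{F}}

\title[Max-choice attachment by two supermartingales]{The Maximum Degree in Max-Choice Preferential Attachment by Two Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Malyshkin and Paquette. A tree is grown by sampling $d$ vertices in proportion to degree and attaching a leaf to the sampled vertex of largest degree. Almost surely, its maximum degree after $n$ steps is asymptotic to $4n/\log n$ if $d=2$, and to an explicit multiple of $n$ if $d>2$. Earlier proofs first show that the tree has a persistent hub. We instead normalize the maximum degree by the product of the growth factors it would have in the absence of ties. Two positive supermartingales show that the ratio has a positive finite limit, and both cases then follow from one exact recursion.
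\end{abstract}

\maketitle

\section{Introduction}

This note concerns the effect of choice on the largest degree in a preferential attachment tree. In the model without choice~\cite{BA}, each arriving vertex is joined to a single degree-biased sample from the existing tree. M\'ori~\cite{Mori} showed that the maximum degree after $n$ steps, divided by $n^{1/2}$, converges almost surely to a positive random limit.

Suppose instead that the arriving vertex sees $d\geq2$ samples. If it joins the one of smallest degree, the maximum degree falls to order $\log\log n$~\cite{MP15}. If it joins the one of largest degree, the analysis of Krapivsky and Redner~\cite{KR} in the physics literature gives order $n/\log n$ for $d=2$ and order $n$ for $d>2$. Malyshkin and Paquette~\cite{MP14} proved this, with exact constants and almost sure convergence. Malyshkin has since treated a random number of choices~\cite{Mal18}, vertex fitnesses~\cite{Mal20} and edge steps~\cite{Mal23}, and Haslegrave and Jordan~\cite{HJ} have studied the limiting degree distribution.

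Our aim is a simpler proof of the theorem of~\cite{MP14}. The model is as follows. Fix an integer $d\geq 2$, and start from the tree $P_1$ with a single edge. The tree $P_n$ will have $n$ edges. Write $\deg_n v$ for the degree of $v$ in $P_n$, and put $\filt_n=\sigma(P_1,\dots,P_n)$. Conditionally on $\filt_n$, draw independent vertices $X_n^1,\dots,X_n^d$ of $P_n$ with
\[
\Pr\left[X_n^i=v\mid\filt_n\right]=\frac{\deg_n v}{2n}.
\]
Let $Y_n$ be one of largest degree among them, and form $P_{n+1}$ by attaching a new leaf to $Y_n$. Ties are broken at random in~\cite{MP14}, but any rule is allowed here. Let $M_n$ be the maximum degree of $P_n$.

\begin{theorem}[Malyshkin and Paquette]
\label{thm:main}
If $d=2$, then almost surely
\[
\lim_{n\to\infty}\frac{M_n\log n}{n}=4.
\]
If $d>2$, then almost surely
\[
\lim_{n\to\infty}\frac{M_n}{n}=x_\ast,
\]
where $x_\ast$ is the only root of $1-(1-x/2)^d=x$ in $(0,2]$.
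\end{theorem}

The proof compares $M_n$ with a \emph{random scale} built from the history of the process. Define the polynomial
\begin{equation}
\label{eq:f}
f(x)=\frac12\sum_{i=0}^{d-1}\left(1-\frac x2\right)^i,
\qquad\text{so that}\qquad
xf(x)=1-\left(1-\frac x2\right)^d,
\end{equation}
and set
\[
x_n=\frac{M_n}{n}\in(0,1],
\qquad
r_n=\frac{f(x_n)}{n},
\qquad
C_n=\prod_{k=1}^{n-1}(1+r_k).
\]
To see what $r_n$ means, let $h_n$ be a vertex of degree $M_n$ in $P_n$, say the first in a fixed labelling, and let $H_n$ be the event that $h_n$ is among $X_n^1,\dots,X_n^d$. Then
\begin{equation}
\label{eq:hit}
\Pr\left[H_n\mid\filt_n\right]=1-(1-x_n/2)^d=r_nM_n.
\end{equation}
Thus $1+r_n$ is the factor by which $M_n$ grows in expectation when just one vertex has maximal degree. When several do, the factor is larger. The next proposition says that $C_n$ is nevertheless the correct scale.

\begin{proposition}
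\label{prop:scale}
Almost surely, $W_n=M_n/C_n$ converges to a limit $W$ with $0<W<\infty$.
\end{proposition}

\subsection*{Proof approach and organization}

Section~\ref{sec:discussion} relates the argument to earlier ones; the proof does not depend on it. In Section~\ref{sec:apriori} we check that
\[
\frac{C_n}{M_n-1}
\qquad\text{and}\qquad
\frac{4n+\sum_v(\deg_n v)^2}{C_n^2}
\]
are supermartingales. The first keeps $W_n$ away from zero, and the second keeps it bounded. In Section~\ref{sec:scale} we deduce Proposition~\ref{prop:scale} and rewrite the definition of $C_n$ as a recursion for $n/C_n$. Sections~\ref{sec:two} and~\ref{sec:more} read off the two cases of Theorem~\ref{thm:main} from this recursion, one sample path at a time.

The only probabilistic result we quote is Doob's theorem that a nonnegative supermartingale converges almost surely to a finite limit.

\section{Discussion}
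\label{sec:discussion}

The obstacle in Theorem~\ref{thm:main} is that the probability of an increase in $M_n$ depends on how many vertices attain the maximum. In~\cite{MP14}, and again in~\cite{Mal18,Mal20,Mal23}, this is overcome by producing a \emph{persistent hub}, a vertex that is eventually the only one of maximal degree. Following Galashin~\cite{Galashin}, those papers couple pairs of degrees with a P\'olya urn. They show that finitely many vertices ever lead, and that any two of them share the lead finitely often. A separate stochastic analysis of $M_n$ is then needed in each regime. Table~\ref{tab:compare} shows what replaces these steps. Our argument has no couplings, stopping times or Taylor remainders. It neither uses nor proves the existence of the hub.

\begin{table}[ht]
\caption{Ingredients of the proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\small
\begin{tabular}{lll}
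\toprule
 & In \cite{MP14,Mal18} & Here\\
\midrule
Initial growth & polynomial lower bounds & Lemma~\ref{lem:lower}\\
Ties & urn coupling and persistent hub & Lemma~\ref{lem:upper}\\
$d=2$ & stopped exponential supermartingales & a harmonic sum\\
$d>2$ & stochastic approximation or random walks & a weighted average\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients have precedents. Lemma~\ref{lem:lower} sharpens the supermartingale estimate for $1/M_n$ in~\cite{MP14}, where the normalization is deterministic. The polynomial $f$ also appears there, and the inequality~\eqref{eq:mean} below is related to the convexity estimate behind their urn coupling. Controlling a maximum degree by summing a polynomial in the degrees over all vertices is an idea used by M\'ori~\cite{Mori}. Dividing by a predictable product to obtain a supermartingale is a standard device, as in Robbins and Siegmund~\cite{RS}. What we add is the observation that a single random rate $r_n$ bounds the growth of the maximum from below and the growth of the sum of squares from above. The two bounds match, so the ties never have to be counted.

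\section{\emph{A priori} estimates}
\label{sec:apriori}

We use two lower bounds for $f$ on $[0,1]$:
\begin{equation}
\label{eq:fbounds}
f(x)\geq\frac34
\qquad\text{and}\qquad
f(x)\geq\frac d2\left(1-\frac x2\right)^{d-1}.
\end{equation}
For the first, keep the terms $i=0,1$ in~\eqref{eq:f}. For the second, replace every term by the last one. Note also that $C_{n+1}=(1+r_n)C_n$ is $\filt_n$-measurable. Each random variable in this section takes finitely many values, so all are integrable.

\begin{lemma}
\label{lem:lower}
The sequence $C_n/(M_n-1)$, $n\geq2$, is a positive supermartingale.
\end{lemma}

\begin{proof}
For $n\geq2$ we have $M_n\geq2$. The maximum degree never decreases, and on $H_n$ it increases by one. By~\eqref{eq:hit},
\[
\E\left[\frac1{M_{n+1}-1}\,\middle|\,\filt_n\right]
\leq\frac1{M_n-1}-r_nM_n\left(\frac1{M_n-1}-\frac1{M_n}\right)
=\frac{1-r_n}{M_n-1}.
\]
Multiply by $C_{n+1}$ and use $(1+r_n)(1-r_n)\leq1$.
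\end{proof}

For a bound in the other direction, let $S_n=\sum_v(\deg_n v)^2$, where the sum is over the vertices of $P_n$.

\begin{lemma}
\label{lem:upper}
The sequence $(S_n+4n)/C_n^2$, $n\geq1$, is a positive supermartingale.
\end{lemma}

\begin{proof}
On $H_n$ the degree of $Y_n$ is $M_n$. Off $H_n$ we bound it by the sum of the sampled degrees, so that
\[
\deg_nY_n\leq M_n\1_{H_n}+\sum_{i=1}^d(\deg_nX_n^i)\1_{H_n^c}.
\]
For $v\neq h_n$, the event $\{X_n^i=v\}\cap H_n^c$ has conditional probability $\frac{\deg_nv}{2n}(1-x_n/2)^{d-1}$. Hence~\eqref{eq:hit} and the second bound in~\eqref{eq:fbounds} give
\begin{equation}
\label{eq:mean}
\E\left[\deg_nY_n\mid\filt_n\right]
\leq r_nM_n^2+\frac d{2n}\left(1-\frac{x_n}2\right)^{d-1}\sum_{v\neq h_n}(\deg_nv)^2
\leq r_nS_n.
\end{equation}

The next step raises the degree of $Y_n$ by one and creates a vertex of degree one, so $S_{n+1}=S_n+2\deg_nY_n+2$. The first bound in~\eqref{eq:fbounds} gives $6\leq8nr_n$. Therefore
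\begin{align*}
\E\left[S_{n+1}+4(n+1)\mid\filt_n\right]
&\leq S_n+4n+2r_nS_n+6\\
&\leq(1+2r_n)(S_n+4n).
\end{align*}
Divide by $C_{n+1}^2$ and use $1+2r_n\leq(1+r_n)^2$.
\end{proof}

\section{The random scale}
\label{sec:scale}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Almost surely, the supermartingales of Lemmas~\ref{lem:lower} and~\ref{lem:upper} both have finite limits. Since $M_n^2\leq S_n$, convergence of the second shows that $M_n/C_n$ is bounded. The limit of $C_n/(M_n-1)$ is therefore positive as well as finite. Finally, $r_n\geq3/(4n)$ implies $C_n\to\infty$, so
\[
W_n=\frac{M_n-1}{C_n}+\frac1{C_n}
\]
has a limit in $(0,\infty)$.
\end{proof}

The rest of the argument is deterministic. Fix an outcome for which $W_n\to W\in(0,\infty)$, and put $z_n=n/C_n$. By the definition of $C_n$, we have $z_{n+1}/z_n=(n+1)/(n+f(x_n))$. Thus
\begin{equation}
\label{eq:recursion}
z_{n+1}-z_n=\frac{(1-f(x_n))\,z_n}{n+f(x_n)}
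\qquad\text{and}\qquad
x_nz_n=W_n.
\end{equation}

\section{The case $d=2$}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=2$]
Here $f(x)=1-x/4$, so~\eqref{eq:recursion} becomes
\[
z_{n+1}-z_n=\frac{W_n}{4(n+f(x_n))}\sim\frac W{4n}.
\]
Summing over $n$ gives $z_n\sim(W/4)\log n$, and hence
\[
\frac{M_n\log n}{n}=\frac{W_n\log n}{z_n}\longrightarrow4.\qedhere
\]
\end{proof}

\section{The case $d>2$}
\label{sec:more}

Differentiating~\eqref{eq:f} term by term shows that $1/4\leq-f'\leq d^2$ on $[0,2]$. Also $f(0)=d/2>1$ and $f(1)=1-2^{-d}<1$. So $f(x)=1$ has exactly one solution in $[0,2]$, and it lies in $(0,1)$. By~\eqref{eq:f}, this solution is the number $x_\ast$ of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d>2$]
By the mean value theorem, $1-f(x_n)=a_n(x_n-x_\ast)$ for some $a_n\in[1/4,d^2]$. In terms of $y_n=x_\ast z_n$, the recursion~\eqref{eq:recursion} reads
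\[
y_{n+1}=(1-\gamma_n)y_n+\gamma_nW_n,
\qquad\text{where}\qquad
\gamma_n=\frac{x_\ast a_n}{n+f(x_n)}.
\]
The weights $\gamma_n$ are positive, tend to zero and have infinite sum. Given $\epsilon>0$, choose $N$ so that $\gamma_n<1$ and $|W_n-W|\leq\epsilon$ for all $n\geq N$. For these $n$ we have $|y_{n+1}-W|\leq(1-\gamma_n)|y_n-W|+\gamma_n\epsilon$, and by induction
\[
|y_n-W|\leq\epsilon+|y_N-W|\prod_{k=N}^{n-1}(1-\gamma_k).
\]
The product tends to zero and $\epsilon$ is arbitrary, so $y_n\to W$. As $W>0$, we conclude that
\[
\frac{M_n}{n}=\frac{x_\ast W_n}{y_n}\longrightarrow x_\ast.\qedhere
\]
\end{proof}

\end{document}
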